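\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Li}{\mathrm{Li}_2}

\title{Sign of the Lam-Tung violation in the Drell-Yan process:\\
analytic pQCD results and a two-axis geometric approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The violation of the Lam-Tung relation in quark-antiquark annihilation
is obtained in a short closed form at $\cO(\alpha_s^2)$, for any
dilepton mass $Q$ and transverse momentum $q_T$. For decreasing parton
densities we prove that this contribution to $1-\lambda-2\nu$ is
positive at all $x_F$ when $q_T\ge Q/\sqrt3$, and we find its leading
behavior as $q_T\to0$. For $q_T\le Q/6$, the complete
$\cO(\alpha_s^2)$ violation in valence-dominated pion-nucleon
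collisions is negative near the kinematic limit of $x_F$. The
inequality $A_0\ge A_2$ of the geometric approach is therefore not a
general property of perturbative QCD. An exact formula with two axes
accounts for both signs.
\end{abstract}

\section{Introduction}

The lepton angular distribution in the Drell-Yan (D-Y) process measures
the polarization of the virtual photon. Its parameters obey the
Lam-Tung (L-T) relation, $1-\lambda-2\nu=0$, through $\cO(\alpha_s)$
(NLO) in perturbative QCD (pQCD)~\cite{lam}. The pion data of
E615~\cite{conway} show a negative violation, which has been attributed
to nonperturbative spin correlations~\cite{bnm,boer}. Such
interpretations depend on the sign and size of the perturbative
violation.

The $\cO(\alpha_s^2)$ (NNLO) helicity cross sections were calculated by
Mirkes~\cite{mirkes}. The violation has been evaluated numerically at
this order~\cite{bnm,lv,chang19} and, for $Z$ bosons, at
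$\cO(\alpha_s^3)$~\cite{gauld}. At small $q_T$ the angular coefficients
have been studied by expanding the $\cO(\alpha_s)$ result~\cite{smallqt}
and in transverse-momentum-dependent factorization~\cite{pv}. Chang,
McClellan, Peng and Teryaev~\cite{chang19} found a positive NNLO
violation for E615. They explained it with a geometric
approach~\cite{peng16}, in which the violation measures the
acoplanarity of the quark axis and cannot be negative. The positive
sign, and its attribution to additional parton emission, remain the
usual description~\cite{recent}.

In this paper we determine the sign analytically. We calculate the
violation in the annihilation process directly from known helicity
amplitudes, without the separate helicity cross sections. We then prove
that it is positive in two kinematic regions, and that the complete
NNLO violation is negative in a third. Finally we extend the geometric
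approach so that it becomes exact. Our partonic formula must be
implicit in Ref.~\cite{mirkes}, with which we have not compared it term
by term. To our knowledge its compact form and the results on the sign
are new.

\section{Calculation of the L-T violation from helicity amplitudes}
\label{sec:calc}

We use the Collins-Soper frame, with the hadrons in the $xz$ plane, and
write
\begin{equation}
\frac{d\sigma}{d\Omega}\propto 1+\cos^2\theta+\frac{A_0}{2}(1-3\cos^2\theta)
+A_1\sin2\theta\cos\phi+\frac{A_2}{2}\sin^2\theta\cos2\phi .
\end{equation}
Since $1-\lambda-2\nu=4(A_0-A_2)/(2+A_0)$, it is enough to study
$A_0-A_2$. By the \emph{annihilation contribution} we mean
$q\bar q\to\gamma^*g$ through one loop, $q\bar q\to\gamma^*gg$, and
$q\bar q\to\gamma^*g^*$ with $g^*$ decaying into $n_f$ massless
flavors. This set is gauge invariant. It is the whole $q\bar q$ channel
at leading order in $1/N_c$.

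Let $p_i=x_iP_i$ be the parton momenta and $S=(P_1+P_2)^2$. The photon
has momentum $q$, rapidity $y$ and $q_T>0$. The recoiling partons have
total momentum $K=p_1+p_2-q$ and rapidity $y+\eta$. We define
\begin{equation}
\hat s=(p_1+p_2)^2,\quad \hat t=(q-p_1)^2,\quad \hat u=(q-p_2)^2,\quad
m^2=K^2,\quad \zeta=\frac{Q^2}{\hat s},\quad r=\frac{m^2}{q_T^2}.
\end{equation}
Then $\hat t\hat u=\hat s\,q_T^2(1+\zeta r)$ and
\begin{equation}
x_{1,2}=\frac{e^{\pm y}}{\sqrt S}
\Big(\sqrt{Q^2+q_T^2}+\sqrt{m^2+q_T^2}\;e^{\pm\eta}\Big),
\qquad dx_1dx_2=\frac{dm^2d\eta}{S}.
\label{eq:x12}
\end{equation}
At the first nonvanishing order,
\begin{equation}
A_0-A_2=\frac{W_{\rm LT}}{W_{\rm tot}},\qquad
W_j=\int d\eta\,dm^2\,\cL(m^2,\eta)\,w_j,\qquad
\cL=\sum_q e_q^2\,\frac{f_{q/1}(x_1)f_{\bar q/2}(x_2)}{x_1x_2},
\label{eq:W}
\end{equation}
where the sum runs over quarks and antiquarks. We will show that the
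annihilation contribution is
\begin{equation}
w_{\rm tot}=\frac{(1+a)^2+(1+b)^2}{ab}\,\delta(m^2),\qquad
w_{\rm LT}=\frac{\alpha_s}{\pi}\left[\frac{\Phi}{\zeta}\,\delta(m^2)
+\frac{2R}{q_T^2+\zeta m^2}\right],
\label{eq:main}
\end{equation}
with $a=-\hat u/Q^2$ and $b=-\hat t/Q^2$. The real-emission function is
\begin{equation}
R=C_F\big[(1+\zeta^2)\ln(1+r)-1+\zeta\big]
-\frac{\zeta r}{N_c}\ln\Big(1+\frac1r\Big)+\frac{n_f-N_c}{3}.
\label{eq:R}
\end{equation}
The one-loop function is $\Phi=F(a,b)+F(b,a)$, where
\begin{equation}
F(a,b)=C_F\,g(b)+\frac1{N_c}\left[\frac{\ln b}{(1+b)^2}\,
\psi\Big(\frac a{1+b}\Big)+\psi(a+b)+E(a,b)\right],
\label{eq:F}
\end{equation}
\begin{gather*}
g(b)=\frac{1+b+\ln b}{(1+b)^2},\qquad
\psi(s)=\frac{s-\ln(1+s)}{s^2},\\
E(a,b)=\frac1{a^2}\left[\Li(-b)-\Li(-a-b)-\frac{a\ln(1+a+b)}{a+b}\right].
\end{gather*}

\paragraph{The violation as a discriminant.}
For fixed helicities, an amplitude is linear in the lepton spinor
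$|\ell\rangle$ and in the antilepton spinor $|\bar\ell]$. Momentum
conservation gives
$|\bar\ell]=\pm q|\ell\rangle/\langle\ell\bar\ell\rangle$. The
amplitude is thus $\cP/\langle\ell\bar\ell\rangle$, where
$\cP=c_0\ell_1^2+c_1\ell_1\ell_2+c_2\ell_2^2$ is quadratic in the
components of $|\ell\rangle$. Inserting
$|\ell\rangle=\sqrt Q\,(\cos\frac\theta2,\,e^{i\phi}\sin\frac\theta2)$
and squaring gives
\begin{equation}
A_0=\frac{\sum|c_1|^2}{\sum T},\qquad
A_2=\frac{4\sum\re(\bar c_0c_2)}{\sum T},\qquad
T=|c_0|^2+\tfrac12|c_1|^2+|c_2|^2 .
\end{equation}
A bar on a number denotes complex conjugation, and the sums run over
unobserved states. Reversing the lepton helicity, or all parton
helicities, leaves the sums unchanged, so we fix the helicities of the
lepton and quark lines. We normalize $w_{\rm tot}=Q^2\sum T$ and
$w_{\rm LT}=Q^2\sum H[\cP,\cP]$, omitting the lowest-order coupling and
color factor, where
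\begin{equation}
H[\cP,\cP']=\bar c_1c_1'-2(\bar c_0c_2'+\bar c_2c_0').
\end{equation}

The form $H$ is the Hermitian version of the discriminant. It is
invariant under all real spinor transformations of unit determinant,
which extends the known invariance of the L-T relation under rotations
about $\hat y$~\cite{faccioli}. Momenta in the hadron plane have real
spinors, so we may use the beam spinors as a basis. In units $\hat s=1$
we take $\langle12\rangle=[21]=1$ and
$|\ell\rangle=\xi|1\rangle+|2\rangle$, so that
$\cP=c_0+c_1\xi+c_2\xi^2$. For linear functions $B=B_0+B_1\xi$,
\begin{equation}
H[B^2,B'^2]=-2\{B,B'\}^2,\qquad \{B,B'\}=\bar B_0B_1'-\bar B_1B_0'.
\label{eq:squares}
\end{equation}
In particular, a multiple of the square of a real linear function has
$H=0$.

For emitted partons $k$ and $k'$ we write
$|k\rangle=\alpha|1\rangle+\beta|2\rangle$ and
$|k]=-\bar\alpha|1]-\bar\beta|2]$, and likewise with primes. The minus
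sign accounts for crossing. Let
\begin{equation}
D=\alpha\beta'-\beta\alpha',\quad
\kappa=\alpha\bar\beta+\alpha'\bar\beta',\quad
K^+=|\alpha|^2+|\alpha'|^2,\quad K^-=|\beta|^2+|\beta'|^2 .
\end{equation}
Because $K$ lies in the hadron plane, $\kappa$ is real. We have
$\kappa^2=q_T^2$, $|D|^2=m^2$, $\hat t=m^2-K^+$, $\hat u=m^2-K^-$ and
$\zeta=1-K^+-K^-+m^2$. The amplitudes are built from four linear
functions:
\begin{align}
U&=\langle\ell2\rangle=\xi, &
X&=\langle k|(q-p_2)q|\ell\rangle=\alpha\hat u-(\zeta\beta+\kappa\alpha)\xi,
\nonumber\\
V&=[1|q|\ell\rangle=\kappa+(1-K^-)\xi, &
Y&=\langle\ell|(q-p_1)|k']=\alpha\bar D-(\bar\alpha'+\beta\bar D)\xi .
\end{align}
Up to signs, the one-gluon tree amplitudes are $U^2/(\alpha'\beta')$
for positive helicity and $V^2/(\zeta\bar\alpha\bar\beta)$ for negative
helicity. They have $H=0$, which is the L-T relation. The rest-frame
beam energies are $Q(1+a)/2$ and $Q(1+b)/2$, so $Q^2T=(1+a)^2/ab$ and
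$(1+b)^2/ab$. This gives $w_{\rm tot}$.

The infrared poles and collinear counterterms at the next order
multiply lowest-order cross sections, so they drop out of
$w_{\rm LT}$. The real and virtual terms are separately finite and can
be evaluated in four dimensions.

\paragraph{Real emission.}
We take the color-ordered tree amplitudes from Refs.~\cite{bgk,bdk}.
For two gluons of equal helicity they are proportional to $U^2$ or to
$V^2$, and they do not contribute. For $k$ of negative and $k'$ of
positive helicity, the two gluon orderings and the quark-pair amplitude
are
\begin{align}
\zeta m^2\cP_{-+}&=\frac{\bar\beta'^2UX}{\bar\beta\hat u}
+\frac{\alpha^2VY}{\alpha'\hat t}
-\frac{\alpha\bar\beta'UV}{\alpha'\bar\beta},\nonumber\\
\zeta m^2\cP_{+-}&=\frac{\beta\bar\beta'UX}{\beta'\hat u}
+\frac{\alpha\bar\alpha'VY}{\bar\alpha\hat t}
-\frac{XY}{\bar\alpha\beta'},\qquad
\zeta m^2\cP_f=\frac{\bar\beta'UX}{\hat u}-\frac{\alpha VY}{\hat t}.
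\label{eq:trees}
\end{align}
The linear functions obey
\begin{align}
\kappa X&=\alpha\hat uV+\zeta D\bar\beta'U, &
\kappa Y&=\alpha\bar DV+\hat t\bar\beta'U,\nonumber\\
\kappa\bar\beta'U&=\hat uY-\bar DX, &
\kappa\alpha V&=\hat tX-\zeta DY .
\label{eq:ident}
\end{align}
We use the first line in $\cP_{-+}$ and $\cP_f$, and the second line in
$\cP_{+-}$. The mixed products cancel, leaving two-term forms of the
kind familiar from on-shell recursion~\cite{bcfw}:
\begin{gather}
\kappa\cP_{-+}=\frac{\bar\beta'^3U^2}{\bar\beta\bar D\hat u}
+\frac{\alpha^3V^2}{\zeta\alpha'D\hat t},\qquad
\kappa\cP_{+-}=-\frac{\beta X^2}{\zeta\beta'D\hat u}
-\frac{\bar\alpha'Y^2}{\bar\alpha\bar D\hat t},\nonumber\\
\kappa\cP_f=\frac{\bar\beta'^2U^2}{\bar D\hat u}
-\frac{\alpha^2V^2}{\zeta D\hat t}.
\label{eq:twoterm}
\end{gather}

Put $\omega=\alpha\beta'/D$, so that $\beta\alpha'/D=\omega-1$, and let
$\Delta=r(\omega-\bar\omega)$. From Eq.~(\ref{eq:ident}) and
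$\{U,V\}=-\{V,U\}=-\kappa$ we find
\begin{gather*}
\{U,X\}=-\alpha\hat u,\quad \{U,Y\}=-\alpha\bar D,\quad
\{V,X\}=\zeta D\bar\beta',\quad \{V,Y\}=\hat t\bar\beta',\\
\{X,X\}=-\zeta\hat u\kappa\Delta,\quad \{Y,Y\}=-\hat t\kappa\Delta,\quad
\{X,Y\}=\kappa\bar D(\bar\omega-\zeta\Delta).
\end{gather*}
Write $\re H=4h/(\zeta\hat t\hat u)$, and let $h_\times$ refer to
$H[\cP_{-+},\cP_{+-}]$. Equations~(\ref{eq:squares}) and
(\ref{eq:twoterm}) then give
\begin{align}
h_{-+}&=\re\frac{\omega^3}{1-\omega}, &
h_{+-}&=\re\Big[\frac{1-\omega}{\omega}(\omega+\zeta\Delta)^2\Big]
+\frac{\zeta(1+\zeta r)}{r}\,\rho\,|\Delta|^2,\nonumber\\
h_f&=\re\omega^2, &
h_\times&=\re\Big[(1+\zeta r)\,\omega^2
+\zeta r\rho\,\frac{\omega^3}{\omega-1}\Big],
\label{eq:h}
\end{align}
where $\rho=\frac12(|\alpha'/\alpha|^2+|\beta/\beta'|^2)$.

At fixed $K$, two-body phase space is uniform in
$\tau=|\alpha|^2/K^+\in[0,1]$ and in an azimuth $\varphi$. Explicitly,
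with $D=me^{i\varphi}$,
\[
(\alpha,\alpha')=\sqrt{K^+}\,(\sqrt\tau,\sqrt{1-\tau}),\qquad
(\beta,\beta')=\frac{(\kappa\alpha-D\alpha',\ \kappa\alpha'+D\alpha)}{K^+}.
\]
Hence $\omega=\tau+\varepsilon$, where $\varepsilon$ has a uniform
phase and $|\varepsilon|^2=\tau(1-\tau)/r$. The exchange
$\alpha\leftrightarrow\beta'$, $\beta\leftrightarrow\alpha'$ preserves
$\omega$ and $r$ and swaps the two terms of $\rho$. We may therefore
replace $\rho$ by $(1-\tau)/\tau$ under the integral.

We average over $\varphi$ first, which removes the collinear spin
correlation proportional to $\cos2\varphi/m^2$. Expanding the
denominators in geometric series, with $\tau_0=r/(1+r)$, gives
\begin{gather*}
\omega^n\to\tau^n,\qquad
\frac1{1-\omega}\to\frac{\Theta(\tau_0-\tau)}{1-\tau},\qquad
(1-\omega)\Delta\to\tau(1-\tau),\qquad
\Delta^2\to-2r\tau(1-\tau),\\
\frac{\Delta^2}{\omega}\to
\begin{cases}-r^2\tau, & \tau<1-\tau_0,\\
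(1-\tau)^2/\tau-2r(1-\tau), & \tau>1-\tau_0.\end{cases}
\end{gather*}
The last expression integrates over $\tau$ to $\Lambda-r$, where
$\Lambda=\ln(1+r)$. With
$\omega^3/(1-\omega)=1/(1-\omega)-1-\omega-\omega^2$, the phase-space
averages are
\begin{align}
\langle h_{-+}\rangle&=\Lambda-\tfrac{11}{6},\qquad
\langle h_f\rangle=\tfrac13,\nonumber\\
\langle h_{+-}\rangle&=\tfrac16+\tfrac13\zeta
+\zeta^2\big(\Lambda-\tfrac23r\big)+\tfrac23\zeta(1+\zeta r)
=\tfrac16+\zeta+\zeta^2\Lambda,\nonumber\\
\langle h_\times\rangle&=\tfrac13(1+\zeta r)
+\zeta r\big[\ln(1+1/r)-\tfrac13\big]
=\tfrac13+\zeta r\ln(1+1/r).
\end{align}

Relative to the lowest order, coupling and phase space replace
$\delta(m^2)$ by $\alpha_s/4\pi$. The color weights are $2C_F$ for each
squared ordering, $-2/N_c$ for the real part of their interference, and
$1$ for each flavor and helicity of the quark pair. The two assignments
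of gluon helicities cancel the factor $1/2$ for identical gluons. The
real term of $w_{\rm LT}$ is therefore
\[
\frac{\alpha_s}{\pi}\,\frac{2}{\hat t\hat u}
\Big\langle C_F(h_{-+}+h_{+-})-\frac{h_\times}{N_c}+n_fh_f\Big\rangle .
\]
Since $2C_F+1/N_c=N_c$, the average equals $R$ of Eq.~(\ref{eq:R}).

\paragraph{Virtual correction.}
For a positive-helicity gluon the tree amplitude has $c_0=c_1=0$. Its
interference with the loop in $H$ involves only the one-loop $c_0$,
which is the amplitude at $|\ell\rangle=|2\rangle$. We use the one-loop
amplitudes~\cite{gg} in the form given in Appendix IV of
Ref.~\cite{bdk}. Every term containing $\langle\ell2\rangle$ vanishes,
including all the poles. With $x=\hat s/Q^2=1+a+b$ and $z=-b$, the
remaining terms give
\begin{equation}
\alpha'\beta'\,c_0=-\frac{\alpha_s}{4\pi}\,\frac{\kappa^2}{\zeta^2}\,\mathcal F,
\qquad \mathcal F=\frac{N_c}{2}L_1(z)-\frac{G}{N_c},
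\label{eq:c0}
\end{equation}
\[
G=\frac{\mathrm{Ls}_{-1}(x,z)}{a^2}-\frac{L_0(1/z)}{az}-\frac{L_0(1/x)}{ax}
-\frac{L_1(1/z)}{2z^2}-\frac{L_1(1/x)}{x^2}-\frac{x+2z}{2xz}.
\]
Here $L_0(z)=\ln z/(1-z)$, $L_1(z)=[L_0(z)+1]/(1-z)$, and
\begin{align*}
\mathrm{Ls}_{-1}(x,z)&=\Li(1-x)+\Li(1-z)+\ln x\ln z-\frac{\pi^2}{6}\\
&=\Li(-a-b)-\Li(-b)+\ln z\,\ln\Big(1+\frac a{1+b}\Big).
\end{align*}
The identities $L_0(1/z)=zL_0(z)$ and $L_1(1/z)=-z^2L_1(z)-z$ cancel
the last term of $G$ and leave
\[
G=\frac12L_1(z)-\frac{\ln z}{(1+b)^2}\,\psi\Big(\frac a{1+b}\Big)
-\psi(a+b)-E(a,b).
\]
The only complex quantity is $\ln z=\ln b+i\pi$, so
$\re\mathcal F=F(a,b)$. Since $|\alpha'\beta'|^2=\kappa^2$, we obtain
$Q^2H=(\alpha_s/\pi)F(a,b)/\zeta$. The other gluon helicity exchanges
$a$ and $b$. This completes the derivation of Eq.~(\ref{eq:main}).

As checks, the spurious poles of $G$ at $a=0$ cancel, and the
leading-color function $L_1(z)$ also follows from the combination
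$A_{11}-A_{13}$ of the tensor coefficients in Ref.~\cite{garland}.

\section{Sign of the L-T violation}
\label{sec:sign}

We set $N_c=3$ and $n_f\ge3$. We assume that the parton densities are
nonnegative and continuously differentiable for $0<x<1$, that $f(x)/x$
is nonincreasing, and that $W_{\rm tot}>0$. Equation~(\ref{eq:x12})
then implies
\begin{equation}
0\le\cL(m^2,\eta)\le\cL(0,\eta).
\label{eq:mono}
\end{equation}
Three results follow.

\medskip
(i) \emph{For $q_T\ge Q/\sqrt3$, the annihilation contribution has
$A_0>A_2$ at every $x_F$ and beam energy.}

\medskip
(ii) \emph{For $q_T\to0$ at fixed $Q$ and $y$, with
$Qe^{\pm y}<\sqrt S$ and nonzero luminosity, the annihilation
contribution is}
\begin{equation}
A_0-A_2=\frac{C_F\alpha_s}{3\pi}\,\frac{q_T^2}{Q^2}\,\big[L^2+\cO(L)\big],
\qquad L=\ln\frac{Q^2}{q_T^2}.
\label{eq:smallqt}
\end{equation}

(iii) \emph{Suppose that one annihilating valence pair dominates as
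$x\to1$, in the following sense: every density of each hadron is
bounded by a multiple of the valence density, and the gluon-to-valence
ratios tend to zero. Let $x_F$ approach its kinematic limit,
$M^2=(P_1+P_2-q)^2\to0$, at fixed $S$, $Q$ and $q_T$. Then, with all
$\cO(\alpha_s^2)$ subprocesses included,}
\begin{equation}
A_0-A_2\to\frac{\alpha_s}{\pi}\,\frac{ab(1+a+b)}{(1+a)^2+(1+b)^2}\,\Phi,
\label{eq:edge}
\end{equation}
\emph{where $a$ and $b$ are evaluated at $x_1=x_2=1$. This limit is
negative for $0<q_T\le Q/6$ and positive for $q_T\ge Q/\sqrt3$.}

\medskip
The hypothesis of (iii) is the usual large-$x$ behavior for $\pi^-N$
and $\bar pN$ collisions. In the proofs we use the relations, valid at
$m=0$,
\begin{equation}
\frac{q_T^2}{Q^2}=\frac{ab}{1+a+b},\qquad
\frac{q_T^2}{Q^2+q_T^2}=\frac a{1+a}\,\frac b{1+b}.
\label{eq:kin}
\end{equation}
We also use $0<\psi<\frac12$ and $0<E<\frac14$. The first bound follows
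from $\psi(s)=\int_0^1t\,dt/(1+ts)$. For the second, Taylor's theorem
gives $E=\frac12\Li''(-s)=\frac12\int_0^1t\,dt/(1+ts)^2$ for some
$s\in(b,a+b)$.

To prove (i), note that Eq.~(\ref{eq:F}) gives $F(a,b)\ge C_F/(1+b)$
for $b\ge1$. For $\frac13\le b\le1$ it gives
\[
F(a,b)\ge C_F\,\frac{1+b+\frac98\ln b}{(1+b)^2}\ge C_F\,\frac{3b-1}{(1+b)^2}.
\]
The second inequality holds at both endpoints, and hence between them
by concavity of the logarithm. By symmetry take $b\le a$. With
$x=1+a+b=1/\zeta$, the condition $3ab\ge x$ implies $a\ge1$ and
$x(3b-1)\ge3b(1+b)$. In particular $b>\frac13$. Therefore
$xF(b,a)\ge C_F$ and $xF(a,b)\ge C_F\min\{1,3b/(1+b)\}\ge\frac34C_F$,
so that
\begin{equation}
\Phi/\zeta\ge\tfrac74C_F .
\label{eq:lower}
\end{equation}
For the real term, $r\ln(1+1/r)\le1$ gives $R\ge C_F(\Lambda-1)$. Also
$\int_0^{e-1}(1-\Lambda)\,dr=e-2$. With Eq.~(\ref{eq:mono}) we conclude
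that
\[
W_{\rm LT}\ge\frac{\alpha_s}{\pi}\,C_F\Big[\frac74-2(e-2)\Big]
\int d\eta\,\cL(0,\eta)>0 .
\]

To prove (ii), let $\cL_0$ be the luminosity at
$x_{1,2}=Qe^{\pm y}/\sqrt S$. By Eq.~(\ref{eq:x12}), both $1-\zeta$ and
$\cL/\cL_0-1$ are $\cO(\sqrt{m^2+q_T^2}\cosh\eta/Q)$. Their integrals
over the allowed range of $\eta$ are bounded, while the length of that
range is $L-\Lambda+\cO(1)$. Furthermore $\zeta\ge Q^2/S$, so
\[
\frac{2R\,dm^2}{q_T^2+\zeta m^2}
=\big\{4C_F\Lambda\,[1+\cO(1-\zeta)]+\cO(1)\big\}\,d\Lambda .
\]
The virtual term contributes $\cO(L^2)$, because $a,b\ge q_T^2/Q^2$
implies $\Phi=\cO(L)$. Thus
\[
W_{\rm LT}=\frac{\alpha_s}{\pi}\,\cL_0
\Big[4C_F\int_0^L\Lambda(L-\Lambda)\,d\Lambda+\cO(L^2)\Big],\qquad
W_{\rm tot}=\frac{2Q^2}{q_T^2}\,\cL_0\,[L+\cO(1)] .
\]
The integral is $L^3/6$, and the ratio is Eq.~(\ref{eq:smallqt}).

To prove (iii), write $M^2=[K+(1-x_1)P_1+(1-x_2)P_2]^2$. We have
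$2P_i\cdot K\le S$ and $4(P_1\cdot K)(P_2\cdot K)\ge Sq_T^2$, so
$2P_i\cdot K\ge q_T^2$. It follows that $m^2\le M^2$ and
$1-x_i\le M^2/q_T^2$. By Eq.~(\ref{eq:mono}), the term $R$ contributes
only $\cO(M^2/q_T^2)$ to $A_0-A_2$. The ratio of the $\delta(m^2)$
terms tends to Eq.~(\ref{eq:edge}).

For the other subprocesses we use threshold
factorization~\cite{kd,becher}. It states that the part of the partonic
cross section singular at $m^2=0$ is the squared, infrared-subtracted
$2\to2$ amplitude times jet and soft functions. These functions do not
depend on the photon polarization, and the remainder is integrable at
$m^2=0$. Since $H$ vanishes at lowest order, the only singular terms of
$w_{\rm LT}$ at NNLO are the one-loop $\delta(m^2)$ terms of the
$q\bar q$ and Compton channels. The Compton terms drop out of both
$W_{\rm LT}$ and $W_{\rm tot}$ with the gluon-to-valence ratio. Each
remainder is integrated over $0\le m^2\le M^2$, with a luminosity
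bounded by a multiple of $\cL(0,\eta)$. Its ratio to $W_{\rm tot}$
therefore tends to zero. This establishes Eq.~(\ref{eq:edge}).

The positive sign follows from Eq.~(\ref{eq:lower}). For the negative
sign, differentiate:
\[
\frac{d}{db}\Big[g(b)-\ln\frac b{1+b}\Big]=-\frac{2g(b)}{1+b}.
\]
The function $g$ changes sign once, from negative to positive, at
$b_0=0.278\ldots$, so the bracket is largest there. Hence
$g(b)\le\ln\{b/[\sigma_0(1+b)]\}$, with $\sigma_0=b_0/(1+b_0)>0.217$.
Since $\ln b/(1+b)^2\le(b-1)/(1+b)^2\le\frac18$, the square bracket in
Eq.~(\ref{eq:F}) is less than
$\frac1{16}+\frac12+\frac14=\frac{13}{16}$. Equation~(\ref{eq:kin}) now
gives
\begin{equation}
\Phi<\frac43\ln\frac{q_T^2}{\sigma_0^2\,(Q^2+q_T^2)}+\frac{13}{24}.
\end{equation}
For $q_T\le Q/6$ the right side is at most
$-\frac43\ln(37\sigma_0^2)+\frac{13}{24}<-0.19$. This completes the
proof.

When $a,b\ll1$, Eq.~(\ref{eq:edge}) reduces to
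\begin{equation}
A_0-A_2\simeq-\frac{\alpha_s}{4\pi}\,\frac{q_T^2}{Q^2}
\Big[N_c\ln\frac{Q^2}{q_T^2}-2N_c-\frac1{N_c}\Big].
\label{eq:edgesmall}
\end{equation}
Results (ii) and (iii) together show that, at sufficiently small fixed
$q_T$, the annihilation contribution changes sign as a function of
$x_F$.

\section{Geometric model with two axes}

In the geometric approach~\cite{chang19,peng16}, each event has the
distribution $1+(\hat n\cdot\hat\ell)^2$, where $\hat\ell$ is the lepton
direction and $\hat n$ is a quark axis with angles $\theta_1$ and
$\phi_1$. This implies
\begin{equation}
A_0-A_2=2\langle n_y^2\rangle=2\langle\sin^2\theta_1\sin^2\phi_1\rangle\ge0 .
\label{eq:oneaxis}
\end{equation}
By result (iii), no distribution of $\hat n$ reproduces NNLO pQCD over
the whole phase space.

The missing ingredient is supplied by Majorana's representation of a
spin-1 state by two directions~\cite{majorana}. Every $\cP$ is a
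product of two linear factors, whose squared moduli are proportional to
$1-\hat n_1\cdot\hat\ell$ and $1-\hat n_2\cdot\hat\ell$. After the sum
over lepton helicities, each state has the distribution
$1+(\hat n_1\cdot\hat\ell)(\hat n_2\cdot\hat\ell)$. When a distribution
is normalized to the angular mean $4/3$, its value at
$\hat\ell=\hat y$ is $1+(A_0-A_2)/2$. Here that value is
$4(1+n_{1y}n_{2y})/(3+\hat n_1\cdot\hat n_2)$. With
$\vec n=(\hat n_1+\hat n_2)/2$ and $\vec d=(\hat n_1-\hat n_2)/2$, we
obtain
\begin{equation}
A_0-A_2=\left\langle
\frac{2n_y^2+d_x^2+d_z^2-d_y^2}{1-|\vec d\,|^2/2}\right\rangle ,
\label{eq:twoaxis}
\end{equation}
where the average is weighted by the cross section. This formula holds
for any production mechanism, and it reduces to Eq.~(\ref{eq:oneaxis})
when the two axes coincide. Splitting the axes within the hadron plane
raises $A_0-A_2$. Splitting them along its normal lowers it.

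The lowest-order amplitudes are perfect squares, with both axes along
one beam. The one-loop term in Eq.~(\ref{eq:c0}) splits the double root
of $\cP$, giving $|\vec d\,|^2=\cO(\alpha_s)$ but
$n_y^2=\cO(\alpha_s^2)$. The violation in Eq.~(\ref{eq:edge}), of
either sign, thus comes from events in which all parton momenta are
coplanar. Two-parton emission does not obey Eq.~(\ref{eq:oneaxis})
either, since for $n_f=3$ we have $R\to-C_F(1-\zeta)<0$ as $r\to0$.

The single-axis picture is recovered for independent emission of two
soft gluons. In that limit Eq.~(\ref{eq:trees}) gives
\[
\cP_{-+}+\cP_{+-}\simeq-\frac{(\xi+\alpha\bar\beta)^2}{\bar\alpha\bar\beta\alpha'\beta'} .
\]
This is a perfect square whose axis is tilted by the transverse
momentum of one gluon, and $H/T=8k_y^2/Q^2$. It provides a simple check
of result (ii). Soft gluons of each helicity are emitted with density
$(C_F\alpha_s/2\pi^2)\ln(Q^2/k_T^2)\,d^2k_T/k_T^2$. Weighting nearly
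back-to-back pairs of opposite helicity by $8k_y^2/Q^2$ for
$q_T<k_T<Q$, and dividing by the one-gluon rate, reproduces the
coefficient in Eq.~(\ref{eq:smallqt}).

\section{Summary}

The NNLO violation of the L-T relation in the annihilation process is
given by Eqs.~(\ref{eq:main})--(\ref{eq:F}). For decreasing parton
densities it is positive when $q_T\ge Q/\sqrt3$, and also as
$q_T\to0$ at fixed rapidity. Near the kinematic limit of $x_F$, the
complete NNLO violation for valence-dominated collisions is independent
of the densities and is negative for $q_T\le Q/6$. The geometric
inequality $A_0\ge A_2$ therefore fails in pQCD, and
Eq.~(\ref{eq:twoaxis}) is its exact replacement.

These are fixed-order, leading-twist results. Away from the kinematic
limit they do not include the gluon-initiated channels or the remaining
four-quark diagrams. They do not conflict with the positive,
$x_F$-integrated values of Ref.~\cite{chang19}. The negative value in
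Eq.~(\ref{eq:edgesmall}) is at most of order $10^{-2}\alpha_s$ in
magnitude, and it occurs where higher-twist effects~\cite{bb} matter at
fixed-target energies. It does not explain the much larger violation
observed by E615.

\end{document}
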